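\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cl}{\mathfrak{c}}
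\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\title{Fields of values and Schur indices in nilpotent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
We show that a nilpotent $p$-block of a finite group and its Brauer correspondent have the same character fields, and that the Brauer classes of corresponding characters differ by one fixed class of order prime to $p$. For real nilpotent $2$-blocks all Schur indices agree. This extends Sambale's theorem on real characters from complex conjugation to the whole Galois group. We also compute the Frobenius--Schur indicators in nilpotent blocks for all primes and all defect groups. For $p=2$, the real characters and their indicators are locally determined even when a nilpotent block is only covered.
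\end{abstract}

\section{Introduction}

The rationality properties of an irreducible character $\chi$ of a finite group $G$ are encoded in the corresponding simple component of $\QQ G$. Its center is the field of values $\QQ(\chi)$, and it defines a class $[\chi]$ in the Brauer group $\Br(\QQ(\chi))$. The order of $[\chi]$ is the Schur index of $\chi$ over $\QQ$. Over the real numbers, this information shrinks to the Frobenius--Schur indicator (F-S indicator)
\[\epsilon(\chi):=\frac{1}{|G|}\sum_{g\in G}\chi(g^2)\in\{0,1,-1\}.\]
One would like to compute these invariants from $p$-local subgroups. In general this cannot be done by passing to the Brauer correspondent: the principal $2$-block of $A_5$ has characters with field $\QQ(\sqrt5)$, and that of $A_4$ has none.

Let $B$ be a nilpotent $p$-block of $G$ with maximal Brauer pair $(D,b_D)$. Every $\chi_0\in\Irr(B)$ of height $0$ gives rise to the Broué--Puig bijection $\Irr(D)\to\Irr(B)$, $\lambda\mapsto\lambda*\chi_0$ (see \cite{BP}). Suppose that $B$ is real, and write
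\begin{equation}\label{defT}
T:=\bigl\{g\in\N_G(D):b_D^g\in\{b_D,\overline{b_D}\}\bigr\}=D\C_G(D)\langle t\rangle
\end{equation}
with a $2$-element $t$. Sambale~\cite[Theorem~A]{Sambale} proved that, for a suitable $\chi_0$, the character $\lambda*\chi_0$ is real exactly when $\lambda^t=\overline\lambda$. He also showed that for $p>2$ the real characters of $B$ share one F-S indicator. For $p$-adic coefficient rings, the structure of nilpotent blocks without splitting hypotheses is described by Fan--Puig~\cite{FanPuig}. These results concern the places $\infty$ and $p$ of $\QQ$.

Our main theorem is a statement over $\QQ$ itself. Let $\QQ(B)$ be the field generated by the coefficients of the block idempotent $e_B\in\CC G$. It is contained in $\QQ(\chi)$ for all $\chi\in\Irr(B)$. For a field extension $L/K$ and $\alpha\in\Br(K)$, we write $\alpha_L$ for the image of $\alpha$ in $\Br(L)$.

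\begin{ThmA}
Let $B$ be a nilpotent $p$-block of a finite group $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $\N_G(D)$. Then $K:=\QQ(B)=\QQ(b)$. There exist a class $\alpha\in\Br(K)$ and a canonical height-preserving bijection $\Irr(B)\to\Irr(b)$, $\chi\mapsto\chi'$, which commutes with $\Gal(\overline\QQ/K)$, such that
\[\QQ(\chi)=\QQ(\chi')\qquad\text{and}\qquad[\chi]=\alpha_{\QQ(\chi)}[\chi']\]
for all $\chi\in\Irr(B)$. Moreover, the following holds:
\begin{enumerate}[(i)]
\item The order of $\alpha$ is prime to $p$ and divides $(p-1)|\Out(D)|$.
\item There exists $\chi_0\in\Irr(B)$ of height $0$ with $\QQ(\chi_0)=K$ such that the $p'$-part of $[\chi]$ is $[\chi_0]_{\QQ(\chi)}$ for all $\chi\in\Irr(B)$.
\end{enumerate}
\end{ThmA}

Thus, $KGe_B$ is Morita equivalent to $A\otimes_KK\N_G(D)e_b$ for a single central simple $K$-algebra $A$. Theorem~\ref{main} below describes $\QQ(\lambda*\chi_0)$ and the $p$-part of $[\lambda*\chi_0]$ directly in terms of $\lambda$. Applied to complex conjugation, it gives back Sambale's theorem.

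The class $\alpha$ cannot be omitted. The rational character of degree $2$ of $\SL(2,3)$ has Schur index $2$ and lies in a nilpotent $3$-block with $\N_G(D)\cong C_6$ (this example is also noted in \cite{LadischRam}). For $p=2$ the situation is better.

\begin{CorB}
Let $p=2$ in Theorem~A. If $B$ is real or $\Aut(D)$ is a $2$-group, then $KGe_B$ and $K\N_G(D)e_b$ are Morita equivalent over $K$. In particular, $\chi$ and $\chi'$ have the same Schur index over every field of characteristic $0$.
\end{CorB}

Next we turn to the values of the F-S indicators. For the principal block we have $\Irr(B)=\Irr(D)$ and there is nothing to do. A non-principal real $2$-block has a \emph{defect pair} $(D,E)$ with $|E:D|=2$ in the sense of Gow~\cite{GowExt} and Murray~\cite{MurraySub} (see Section~\ref{secext}). Part~(i) of the next theorem is \cite[Conjecture~B]{Sambale}. It was obtained in \cite{MurrayCyc,MurraySub,Sambale} for abelian and dihedral $D$ and for solvable $G$. For $p>2$ the common indicator is not a local invariant, as the example above shows. It was computed for cyclic $D$ in \cite[Theorem~3]{Sambale}, building on \cite{MurrayOdd}. Part~(ii) gives a formula for every $D$.

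\begin{ThmC}
Let $B$ be a real, nilpotent $p$-block of $G$.
\begin{enumerate}[(i)]
\item Let $p=2$ and let $B$ be non-principal with defect pair $(D,E)$. Then $b_D$ and $\chi_0$ can be chosen such that
\[\epsilon(\lambda*\chi_0)=\frac{1}{|D|}\sum_{e\in E\setminus D}\lambda(e^2)\qquad(\lambda\in\Irr(D)).\]
\item Let $p>2$. Let $\theta\in\Irr(D\C_G(D))$ be the canonical character of $b_D$, and let $T$ and $t$ be as in \eqref{defT}. Put $Q:=\C_D(t)$, and let $(Q,b_Q)\le(D,b_D)$ and $\IBr(b_Q)=\{\phi_Q\}$. Then every real $\chi\in\Irr(B)$ satisfies
\[\epsilon(\chi)\equiv\epsilon(\theta^T)\,\frac{\chi(1)_{p'}}{|G:\C_G(Q)|_{p'}\,\phi_Q(1)_{p'}}\pmod p.\]
\end{enumerate}
\end{ThmC}

We prove Theorem~A in a form which allows group automorphisms in addition to Galois automorphisms. Combined with the work of Külshammer--Puig~\cite{KP} and Puig--Zhou~\cite{PZ}, this yields a result on blocks which need not be nilpotent.

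\begin{ThmD}
Let $H\unlhd G$. Let $\beta$ be a nilpotent $2$-block of $H$ with defect group $D$ and Brauer correspondent $\beta'$ in $\N_H(D)$. Then there is a bijection between the real irreducible characters of $G$ over $\beta$ and those of $\N_G(D)$ over $\beta'$ which preserves defects and F-S indicators.
\end{ThmD}

The main obstacle is that a general Galois automorphism does not act on a $p$-modular system, so source algebras are not available. In Section~\ref{secext} we replace the source idempotent by a canonical map from the characters of $G$ to the generalized characters of $D$. This construction works for arbitrary blocks. The classification of finite simple groups is not used.

\section{Semilinear representations}

For blocks and Brauer pairs we refer to \cite{Navarro,Linckelmann}. The set of $p$-regular elements of $G$ is denoted by $G^0$. For class functions $f,f'$ and a central idempotent $e$ of the group algebra we put
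\[[f,f']:=\frac{1}{|G|}\sum_{g\in G}f(g)f'(g^{-1}),\qquad (ef)(g):=f(eg).\]

Let $F$ be a subfield of $\CC$. A \emph{pair} $(X,G)$ consists of a finite group $X$ acting on $F$ by field automorphisms and a normal subgroup $G$ acting trivially. We always assume that $F$ contains a root of unity of order $\exp(G)$. The group $X$ acts on $FG$ and on the class functions $G\to F$ by
\[{}^x\Bigl(\sum_ga_gg\Bigr):=\sum_gx(a_g)\,xgx^{-1},\qquad({}^xf)(g):=x\bigl(f(x^{-1}gx)\bigr).\]
Stability of characters and blocks always refers to these actions.

Let $\gamma$ be a normalized $2$-cocycle of $X/G$ with values in $F^\times$. A \emph{$\gamma$-module} is a finite-dimensional $F$-space with $x$-semilinear bijections $\rho(x)$ for $x\in X$ such that $\rho(x)\rho(y)=\gamma(xG,yG)\rho(xy)$. It is in particular an $FG$-module, and so it affords a character of $G$. Let $\cR_\gamma=\cR_\gamma(X,G)$ be the additive group generated by these characters. It depends only on the class of $\gamma$ in $\HH^2(X/G,F^\times)$, and its elements are $X$-stable. Recall that this cohomology group is annihilated by $|X:G|$, and that restriction to a Sylow $\ell$-subgroup is injective on its $\ell$-part.

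By Schur's lemma, an $X$-stable $\chi\in\Irr(G)$ is afforded by a $\gamma$-module for a unique class
\[\cl(\chi)\in\HH^2(X/G,F^\times).\]
This invariant is familiar from Clifford theory over small fields (see \cite{Ladisch}). It is compatible with restriction to subgroups of $X/G$.

\begin{Lem}\label{basic}
Let $f\in\cR_\gamma(X,G)$.
\begin{enumerate}[(i)]
\item We have $f\cR_{\gamma'}\subseteq\cR_{\gamma\gamma'}$ and $\overline f\in\cR_{\gamma^{-1}}$. If $e\in\Z(FG)$ is an $X$-stable idempotent, then $ef\in\cR_\gamma$.
\item The groups $\cR_\gamma$ are preserved by pulling back along homomorphisms of pairs, and by taking fixed points under a normal subgroup of $X$ contained in $G$. If $Y\le X$ and $f'\in\cR_\gamma(Y,Y\cap G)$, then
\[\sum_{x\in X/YG}{}^x\bigl(\Ind_{Y\cap G}^Gf'\bigr)\in\cR_\gamma(X,G).\]
\item If $\chi\in\Irr(G)$ is $X$-stable, then $\cl(\chi)^{[f,\chi]}=\gamma^{[f,\chi]}$ in $\HH^2(X/G,F^\times)$.
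\item The linear character $\det f$ is $X$-stable and $\cl(\det f)=\gamma^{f(1)}$.
\end{enumerate}
\end{Lem}
\begin{proof}
By additivity we may assume that $f$ and $f'$ are afforded by modules. Parts (i) and (ii) follow from the usual operations on modules. Let $W$ afford $f$. Its top exterior power is a $\gamma^{f(1)}$-module, which gives (iv). Let $V$ be a $\cl(\chi)$-module affording $\chi$. Then $\operatorname{Hom}_{FG}(V,W)$ is a $\gamma\cl(\chi)^{-1}$-module of dimension $[f,\chi]$ on which $G$ acts trivially. Now (iii) follows from (iv).
\end{proof}

Two special cases are important. First let $F/\QQ$ be a finite Galois extension and $X=G\times\Gal(F/\QQ(\chi))$. A $\gamma$-module affording $\chi$ is a module for the tensor product of the simple component of $\chi$ with the crossed product defined by $\gamma$. Its dimension over $\QQ(\chi)$ is the degree of this tensor product, which is therefore split. Hence,
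\begin{equation}\label{brauerclass}
\cl(\chi)=[\chi]^{-1}\in\HH^2\bigl(\Gal(F/\QQ(\chi)),F^\times\bigr)\le\Br(\QQ(\chi)).
\end{equation}

Secondly, we call $(X,G)$ a \emph{real pair} if $F=\CC$, $|X:G|=2$ and $X\setminus G$ acts by complex conjugation $\sigma$. Then $\HH^2(X/G,\CC^\times)=\{\pm1\}$ and
\begin{equation}\label{gow}
\epsilon_X(\chi):=\frac1{|G|}\sum_{x\in X\setminus G}\chi(x^2)=\begin{cases}\cl(\chi)&\text{if $\chi$ is $X$-stable},\\0&\text{otherwise}\end{cases}
\end{equation}
(cf. \cite[Lemma~2.1]{Gow}). Indeed, in the stable case we may take $\rho(x)$ unitary for $x\in G$ and antiunitary for $x\notin G$. Then $\rho(x)^2=\cl(\chi)\rho(x^2)$ for $x\notin G$, and the Schur relations show that the trace of $\rho(x)^2$ has mean $1$ on $X\setminus G$. The same relations give $0$ in the other case. For $X=G\times\langle\sigma\rangle$ we have $\epsilon_X=\epsilon$.

\begin{Lem}\label{dress}
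Let $\ell\ne p$ be a prime, and let $1_{G^0}$ be the characteristic function of $G^0$. Then $n1_{G^0}\in\cR_1(X,G)$ for some integer $n$ prime to $\ell$.
\end{Lem}
\begin{proof}
By Dress~\cite{Dress} (see also \cite{Yoshida}), the Burnside ring of $X$ localized at $\ell$ contains an idempotent whose mark at $U\le X$ is $1$ if $\mathrm{O}^\ell(U)$ is a $p'$-group, and $0$ otherwise. Its permutation character restricts to $1_{G^0}$. Every $X$-set spans a $1$-module over $F$, so it remains to clear denominators.
\end{proof}

\section{Extended defect groups}\label{secext}

We fix a maximal ideal $\pp$ containing $p$ in the ring of algebraic integers, and we read congruences in the localization at $\pp$. Block idempotents are taken in characteristic $0$, and $\br$ denotes the Brauer homomorphism. Let $f$ be a class function of a group $H$, and let $u\in H$ be a $p$-element. We define a class function $f^u$ of $\C_H(u)$ by $f^u(s):=f(us)$ if $s$ is $p$-regular and $f^u(s):=0$ otherwise. Let $e$ be a sum of block idempotents of $H$. Brauer's second main theorem says that
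\begin{equation}\label{second}
(ef)^u=e'f^u,
\end{equation}
where $e'$ is the sum of block idempotents of $\C_H(u)$ which lifts $\br_{\langle u\rangle}(e)$.

Let $(X,G)$ be a pair. Then $X$ permutes the Brauer pairs of $G$. Although $X$ need not fix $\pp\cap F$, it preserves their inclusions. It suffices to check this for an inclusion $(R,e)\le(R\langle v\rangle,e_1)$ where $v$ normalizes $(R,e)$. Here $e$ and $e_1$ are block idempotents of $H:=\C_G(R)\langle v\rangle$ and $\C_H(v)$ respectively. By \eqref{second}, the inclusion holds if and only if $e_1(ef)^v\ne0$ for some class function $f$ of $H$. This condition does not involve $\pp$.

In this section $B$ is an arbitrary $X$-stable $p$-block of $G$ with maximal Brauer pair $(D,b_D)$. The Frattini argument gives $X=G\N_X(D,b_D)$. For $R\le D$ we put $C_R:=\C_G(R)$. Let $b_R$ be the block of $C_R$ with $(R,b_R)\le(D,b_D)$, and let $e_R$ be its idempotent. Let $\theta\in\Irr(C_D)$ be the canonical character of $b_D$. It has defect zero as a character of $C_D/\Z(D)$. The unique projective indecomposable character $\Phi$ of $b_D$ agrees with $|\Z(D)|\theta$ on $C_D^0$.

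For $Y\le X$, we call $s\in G$ \emph{$Y$-admissible} if $Y$ normalizes $\langle s\rangle$ and every character of $\langle s\rangle$ is $Y$-stable. This means that $Y$ acts on $\langle s\rangle$ in the same way as on the roots of unity.

\begin{Def}\label{defE}
Suppose that $X/G$ is a $p$-group. A subgroup $E\le\N_X(D,b_D)$ is an \emph{extended defect group} of $B$ in $X$ if $X=GE$, $G\cap E=D$, and $\theta(s)\notin\pp$ for some $E$-admissible $s\in C_D^0$.
\end{Def}

We identify $E/D$ with $X/G$. No uniqueness of $E$ is claimed or needed. The definition is modeled on the following construction of Gow and Murray (see \cite[Section~3]{Sambale}). A non-principal real $2$-block has a real defect class. Take $x$ in this class, and let $E$ be a Sylow $2$-subgroup of $\{g\in G:x^g=x^{\pm1}\}$. Then $D:=\C_E(x)$ is a defect group, $|E:D|=2$, and $(D,E)$ is called a defect pair.

\begin{Prop}\label{exist}\hfill
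\begin{enumerate}[(i)]
\item If $X/G$ is a $p$-group, then $B$ has an extended defect group in $X$.
\item Let $B$ be a non-principal real $2$-block with defect pair $(D,E)$. For a suitable choice of $b_D$, the group $\widetilde E:=D\cup(E\setminus D)\sigma$ is an extended defect group of $B$ in $G\times\langle\sigma\rangle$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) Let $U/C_D$ be a Sylow $p$-subgroup of $\N_X(D,b_D)/C_D$. Then $X=GU$. Moreover, $U\cap G=DC_D$, because $\N_G(D,b_D)/DC_D$ is a $p'$-group. For $y\in U$ choose $k\in\ZZ$ such that $y^{-1}(\zeta)=\zeta^k$ whenever $\zeta^{\exp(G)}=1$, and put $y\cdot s:=ys^ky^{-1}$. This defines an action of $U$ on $C_D^0$ which preserves $\theta$ and extends the conjugation action of $C_D$. We have
\[1=[\Phi,\theta]=\sum_s\frac{\Phi(s^{-1})}{|\C_{C_D}(s)|}\,\theta(s),\]
where $s$ runs through representatives of the $p$-regular classes of $C_D$. The fractions are $\pp$-integral, since $\Phi$ is projective (see \cite[Chapter~2]{Navarro}). The $p$-group $U/C_D$ permutes the classes and preserves the summands. Hence, some $U$-stable class contains an element $s$ with $\theta(s)\notin\pp$.

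As $|\Z(D)|\theta(s)/|\C_{C_D}(s)|$ is $\pp$-integral, $\Z(D)$ is a Sylow $p$-subgroup of $\C_{C_D}(s)$. Let $E$ be a Sylow $p$-subgroup of the stabilizer of $s$ in $U$. Then $s$ is $E$-admissible and $U=C_DE$. Finally, $E\cap G$ is a Sylow $p$-subgroup of $D\C_{C_D}(s)$, so it equals $D$.

(ii) The element $x\in C_D^0$ which defines $(D,E)$ is $\widetilde E$-admissible, and its coefficient in $\br_D(e_B)$ is non-zero. Now $\br_D(e_B)$ is the reduction of the sum of the idempotents $e_D$, taken over all choices of $b_D$. The coefficient of $x$ in $e_D$ is $\Phi(1)\theta(x^{-1})/|C_D|$. By admissibility, it is constant on the $\widetilde E$-orbits of these blocks. Since $\widetilde E$ is a $2$-group, the coefficient is non-zero modulo $\pp$ for some $\widetilde E$-stable $b_D$. As $\Phi(1)/|C_D|$ is a unit at $\pp$, we can take $s:=x^{-1}$.
\end{proof}

By downward induction on $R\le D$ we define generalized characters $\pi_R$ of $C_R$:
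\[\pi_D:=\Phi,\qquad\pi_R:=-(1-e_R)\sum_{R<S\le D}\Ind_{C_S}^{C_R}\pi_S\quad(R<D).\]
They vanish on $p$-singular elements. The recursion is arranged such that
\begin{equation}\label{mu}
\mu_R:=\sum_{R\le S\le D}\Ind_{C_S}^{C_R}\pi_S\qquad\text{satisfies}\qquad e_R\mu_R=\mu_R.
\end{equation}
No choices are involved, so ${}^y\pi_R=\pi_{yRy^{-1}}$ for $y\in\N_X(D,b_D)$. One may think of the $\mu_R$ as the Brauer quotients of a virtual trivial source $(G,D)$-bimodule. The next proof is inspired by the description of the trivial source ring through coherent tuples of characters, due to Boltje and Carman (see \cite{McHugh}).

Let $H_R:=C_R\rtimes\N_D(R)$ be the external semidirect product. It embeds into $G\times D$. We extend $\pi_R$ to $H_R$ by
\[\widetilde\pi_R(g,d):=\begin{cases}\pi_R(g)&\text{if }d\in R,\\0&\text{otherwise}.\end{cases}\]

\begin{Lem}\label{key}
Let $X/G$ be a $p$-group, and let $E$ be an extended defect group. Let $X_R:=C_R\rtimes\N_E(R)$ act on $F$ through $\N_E(R)$. Then there is an integer $n$ prime to $p$ such that $n\widetilde\pi_R\in\cR_1(X_R,H_R)$ for all $R\le D$. If $X=G$, we can take $n=1$. In particular, $\widetilde\pi_R$ is a generalized character.
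\end{Lem}
\begin{proof}
Let $s$ be as in Definition~\ref{defE}. Since $\theta(s)\notin\pp$, there exists $\tau\in\Irr(\langle s\rangle)$ such that $n:=[\theta_{\langle s\rangle},\tau]$ is prime to $p$. As $\tau$ is $E$-stable, $F$ becomes a $1$-module of $\langle s\rangle\rtimes E$ via $(s^i,y)a:=\tau(s^i)y(a)$. We induce it to $X_D$ and multiply by $e_D$. The resulting module affords $n\Phi\times1_D=n\widetilde\pi_D$. If $X=G$, then $\widetilde\pi_D$ itself lies in $\cR_1$, and we put $n:=1$ instead.

Now let $R<D$, and assume the claim for all $S$ with $R<S\le D$. We restrict $n\widetilde\pi_S$ to $C_S\rtimes(\N_E(R)\cap\N_E(S))$, induce to $X_R$, and sum over representatives for the $\N_E(R)$-orbits of such $S$. By Lemma~\ref{basic}(ii), we obtain $n\nu\in\cR_1(X_R,H_R)$, where
\begin{equation}\label{nu}
\nu(h)=\sum_{R<S\le D}\ \sum_{a\in C_R/C_S}\dot\pi_S(a^{-1}ha)\qquad(h\in H_R).
\end{equation}
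Here $a$ stands for $(a,1)$, and $\dot\pi_S(g,d)$ is $\pi_S(g)$ if $g\in C_S$ and $d\in S$, and $0$ otherwise. Since $e_R$ is $X_R$-stable, it suffices to show that
\[\widetilde\pi_R=-(1-e_R)\nu.\]
For $d\in R$ we have $\nu(g,d)=\sum_{S>R}(\Ind_{C_S}^{C_R}\pi_S)(g)$. So the equation holds at $(g,d)$ by the definition of $\pi_R$.

Let $d\notin R$, and let $u$ be the $p$-part of $(g,d)$. We show that $((1-e_R)\nu)^u=0$. Every element in the support of $\dot\pi_S$ has its $p$-part in $1\times S$. Thus, if $u$ is not conjugate to an element of the form $(1,v)$, then $\nu^u=0$ and we are done by \eqref{second}.

We may therefore assume that $u=(1,v)$ with $v\in\N_D(R)\setminus R$. Put $R':=R\langle v\rangle$. The $p$-regular elements of $\C_{H_R}(u)$ are the $(w,1)$ with $w\in C_{R'}^0$. The $p$-part of $a^{-1}(w,v)a$ is $(a^{-1}vav^{-1},v)$. So only the terms with $v\in S$ and $a\in C_{R'}$ contribute to \eqref{nu} for $h=(w,v)$. It follows that
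\[\nu(w,v)=\sum_{R'\le S\le D}\bigl(\Ind_{C_S}^{C_{R'}}\pi_S\bigr)(w)=\mu_{R'}(w).\]
In other words, $\nu^u$ is $\mu_{R'}$ extended by zero. The idempotent $e'$ lifting $\br_{\langle u\rangle}(e_R)=\br_{R'}(e_R)$ lies in $FC_{R'}$ and satisfies $e'e_{R'}=e_{R'}$. Now \eqref{second} and \eqref{mu} give $(e_R\nu)^u=e'\nu^u=\nu^u$, as desired.
\end{proof}

For a class function $f$ of $G$ we define a class function $\omega_f$ of $D$ by
\[\omega_f(v):=[f^v,\mu_{\langle v\rangle}]\qquad(v\in D).\]
Clearly, $\omega_{{}^yf}={}^y\omega_f$ for $y\in\N_X(D,b_D)$.

\begin{Thm}\label{omega}\hfill
\begin{enumerate}[(i)]
\item In the situation of Lemma~\ref{key}, we have $n\omega_f\in\cR_\gamma(E,D)$ for all $f\in\cR_\gamma(X,G)$.
\item For $\chi\in\Irr(B)$, the function $\omega_\chi$ is a generalized character of $D$. If $\chi$ has height $0$, then $\omega_\chi(1)$ is prime to $p$.
\end{enumerate}
\end{Thm}
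\begin{proof}
(i) For $R\le D$ define
\[f_R(d):=\frac{1}{|C_R|}\sum_{g\in C_R}f(gd)\pi_R(g^{-1})\quad(d\in R),\qquad f_R(d):=0\quad(d\in D\setminus R).\]
Frobenius reciprocity yields $\omega_f=\sum_{R\le D}f_R$. We pull $f$ back along the homomorphism $X_R\to X$, $(g,y)\mapsto gy$, multiply by the complex conjugate of $n\widetilde\pi_R$, and take fixed points under $C_R$. The result is the restriction of $nf_R$ to $\N_D(R)$. By Lemmas~\ref{basic} and \ref{key}, it lies in $\cR_\gamma(\N_E(R),\N_D(R))$. Induction to $E$ turns it into $n\sum_Sf_S$, where $S$ runs through the $E$-conjugates of $R$. Summing over the orbits gives the claim.

(ii) We apply (i) with $X=G$, $n=1$ and $f=\chi$. This proves the first claim. If $R<D$, then $f_R$ is a generalized character of the $p$-group $\N_D(R)$ which vanishes somewhere. Hence $p$ divides $f_R(1)$, and
\[\omega_\chi(1)\equiv f_D(1)=[\chi_{C_D},\Phi]=\chi(e_D)/\theta(1)\pmod p.\]
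Consider the central element $z:=\Tr_{DC_D}^G(e_D)$. Since $e_D$ is a block idempotent of $DC_D$ with normal defect group $D$, the element $\br_D(z)$ is the reduction of $\Tr_{DC_D}^{\N_G(D)}(e_D)$. Evaluating the central character of $B$ at $z$, we get
\[\frac{|G:DC_D|\,\theta(1)}{\chi(1)}\cdot\frac{\chi(e_D)}{\theta(1)}=\frac{\chi(z)}{\chi(1)}\equiv|\N_G(D,b_D):DC_D|\not\equiv0\pmod\pp.\]
If $\chi$ has height $0$, then the first factor is a unit at $\pp$. So is therefore the second.
\end{proof}

For $\chi\in\Irr(B)$ of height $0$, let $\eta_\chi$ be the unique linear character of $D$ with $\eta_\chi^{\omega_\chi(1)}=\det\omega_\chi$. The map $\chi\mapsto\eta_\chi$ commutes with $\N_X(D,b_D)$. The following consequence still holds for arbitrary blocks. It should be compared with Gow's result \cite[Theorem~5.6]{Gow} on F-S indicators.

\begin{Cor}\label{heightzero}
Let $X/G$ be a $p$-group, and let $E$ be an extended defect group. If $\chi\in\Irr(B)$ is $X$-stable of height $0$, then $\cl(\chi)=\cl(\eta_\chi)$, where the second class refers to the pair $(E,D)$.
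\end{Cor}
\begin{proof}
Put $k:=n\omega_\chi(1)$. Theorem~\ref{omega} and Lemma~\ref{basic}(iv) give $\cl(\eta_\chi)^k=\cl(\det(n\omega_\chi))=\cl(\chi)^k$. The claim follows, since $k$ is prime to $p$.
\end{proof}

\section{Theorem~A and its consequences}

From now on $B$ is nilpotent. We use the following facts from \cite{BP} (see also \cite[Section~8.11]{Linckelmann}). We have $\N_G(D,b_D)=DC_D$, and the Cartan matrix of $B$ is $(|D|)$. Every $b_R$ is nilpotent and has a unique irreducible Brauer character. Let $d^v_\chi$ be the generalized decomposition number of $\chi\in\Irr(B)$ for the subsection $(v,b_{\langle v\rangle})$. If $\chi$ has height $0$, then $d^1_\chi=1$ and every $d^v_\chi$ is a root of unity. In this case $\lambda\mapsto\lambda*\chi$ is a bijection $\Irr(D)\to\Irr(B)$ with $d^v_{\lambda*\chi}=\lambda(v)d^v_\chi$.

By \eqref{mu}, $\mu_{\langle v\rangle}$ is $m_v$ times the projective indecomposable character of $b_{\langle v\rangle}$ for some $m_v\in\ZZ$. Consequently,
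\begin{equation}\label{star}
\omega_\chi(v)=m_vd^v_\chi\qquad\text{and}\qquad\omega_{\lambda*\chi}=\lambda\omega_\chi.
\end{equation}
Let $\chi$ have height $0$. Then $\omega_\chi$ vanishes nowhere, since $\omega_\chi(v)\equiv\omega_\chi(1)\pmod\pp$. So $\omega$ is injective on $\Irr(B)$. For linear $\lambda$ we obtain $\eta_{\lambda*\chi}=\lambda\eta_\chi$. Hence, there is exactly one $\chi_0\in\Irr(B)$ of height $0$ with $\eta_{\chi_0}=1_D$. We call it the \emph{distinguished character} of $B$. It does not depend on $(D,b_D)$, because all maximal Brauer pairs are conjugate.

\begin{Thm}\label{main}
Let $(X,G)$ be a pair, and let $B$ be an $X$-stable nilpotent block of $G$ with distinguished character $\chi_0$.
\begin{enumerate}[(i)]
\item $\chi_0$ is $X$-stable, and ${}^y(\lambda*\chi_0)={}^y\lambda*\chi_0$ for $y\in\N_X(D,b_D)$ and $\lambda\in\Irr(D)$.
\item The $p'$-part of $\cl(\chi)$ is $\cl(\chi_0)$ for every $X$-stable $\chi\in\Irr(B)$.
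\item Let $X/G$ be a $p$-group, and let $E$ be an extended defect group. Then $\cl(\lambda*\chi_0)=\cl(\lambda)$ for every $E$-stable $\lambda\in\Irr(D)$, where $\cl(\lambda)$ refers to the pair $(E,D)$.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) By uniqueness, $\chi_0$ is stable under $\N_X(D,b_D)$ and hence under $X$. By \eqref{star}, both sides of the equation have the same image under $\omega$.

(ii) By Proposition~\ref{exist} and Corollary~\ref{heightzero}, $\cl(\chi_0)$ is trivial on a Sylow $p$-subgroup of $X/G$. So its order is prime to $p$. Write $\chi=\lambda*\chi_0$. Let $\ell\ne p$ be a prime, and take $n$ from Lemma~\ref{dress}. Then $n1_{G^0}\chi\in\cR_{\cl(\chi)}$, and the integer
\[[n1_{G^0}\chi,\chi_0]=n\lambda(1)/|D|\]
is prime to $\ell$. By Lemma~\ref{basic}(iii), $\cl(\chi)$ and $\cl(\chi_0)$ have the same $\ell$-part.

(iii) Put $\chi:=\lambda*\chi_0$ and $\omega_0:=\omega_{\chi_0}$. By (ii), $\cl(\chi_0)=1$. We apply Theorem~\ref{omega} to $\chi$ and to $\chi_0$. Together with \eqref{star} and Lemma~\ref{basic}(i), this gives
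\[n\lambda\omega_0\in\cR_{\cl(\chi)}(E,D)\cap\cR_{\cl(\lambda)}(E,D)\]
with $n$ prime to $p$. By Lemma~\ref{basic}(iii), it suffices to find an $E$-stable $\xi\in\Irr(D)$ such that $[\lambda\omega_0,\xi]$ is prime to $p$. For then $\cl(\chi)=\cl(\xi)=\cl(\lambda)$.

Let $\zeta$ be a root of unity of order $|D|$. The values of $f:=\omega_0-\omega_0(1)1_D$ lie in $(1-\zeta)\ZZ[\zeta]$. For a large power $q$ of $p$, the values of $f^q$ therefore lie in $p|D|\ZZ[\zeta]$, and so $f^q\in p\ZZ\Irr(D)$. Hence $\omega_0^q\equiv\omega_0(1)^q1_D$ modulo $p\ZZ\Irr(D)$, and
\[[\lambda\omega_0,\lambda\overline{\omega_0}^{\,q-1}]=[\lambda\omega_0^q,\lambda]\equiv\omega_0(1)^q\not\equiv0\pmod p.\]
Both arguments on the left are $E$-stable generalized characters. So the non-trivial $E$-orbits on $\Irr(D)$ contribute multiples of $p$, and the existence of $\xi$ follows.
\end{proof}

A character $\chi$ which is not $X$-stable is treated by passing to its stabilizer $X_\chi$. For $X=G\times\langle\sigma\rangle$, parts (i) and (ii) contain \cite[Theorem~A]{Sambale}. Part (i) also shows that $\chi_0$ is $p$-rational, because the Galois automorphisms fixing all $p'$-roots of unity stabilize $B$. Thus, $d^v_{\chi_0}=\pm1$ for all $v\in D$.

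Let $b$ be the Brauer correspondent of $B$ in $\N_G(D)$. Its idempotent is the sum of the $\N_G(D)$-conjugates of $e_D$. Therefore, a Galois automorphism or an element normalizing $D$ stabilizes $B$ if and only if it stabilizes $b$. The block $b$ has the maximal Brauer pair $(D,b_D)$. It is nilpotent, since $D$ is normal and $\N_G(D,b_D)=DC_D$. Let $\chi_0'$ be its distinguished character, and put
\[(\lambda*\chi_0)':=\lambda*\chi_0'\qquad(\lambda\in\Irr(D)).\]
This is a height-preserving bijection $\Irr(B)\to\Irr(b)$, which does not depend on the choice of $b_D$. We identify $\N_X(D)/\N_G(D)$ with $X/G$.

\begin{Cor}\label{equiv}
The bijection $\chi\mapsto\chi'$ commutes with $X/G$. The class $\alpha_X:=\cl(\chi_0')\cl(\chi_0)^{-1}$ has order prime to $p$, and $\cl(\chi')=\alpha_X\cl(\chi)$ holds in $\HH^2(X_\chi/G,F^\times)$ for every $\chi\in\Irr(B)$.
\end{Cor}
\begin{proof}
Parts (i) and (ii) of Theorem~\ref{main} give everything except the equality of the $p$-parts of $\cl(\chi)$ and $\cl(\chi')$. For this we may assume that $X=X_\chi$ and that $X/G$ is a $p$-group. An extended defect group of $B$ in $X$ is also one of $b$ in $\N_X(D)$. Hence, $\cl(\lambda*\chi_0)=\cl(\lambda)=\cl(\lambda*\chi_0')$ by Theorem~\ref{main}(iii).
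\end{proof}

To get hold of $\alpha_X$, we move from $B$ to $b_D$ one element at a time. Put
\[\cl(B):=\cl(\chi_0),\qquad r(B):=\frac{|G|}{|D|\chi_0(1)}=\frac{|G|_{p'}}{\chi_0(1)_{p'}}.\]
If $X/G$ is a $p'$-group, then $\cl(\chi)=\cl(B)$ for every $X$-stable $\chi\in\Irr(B)$.

\begin{Lem}\label{step}
Let $X/G$ be an $\ell$-group for a prime $\ell\ne p$. Let $(v,\beta)$ be a $B$-subsection and $C:=\C_G(v)$. Suppose that $X=GY$, where $Y\le X$ normalizes $\langle v\rangle$ and stabilizes $\beta$.
\begin{enumerate}[(i)]
\item If $v$ is $Y$-admissible, then $\cl(B)=\cl(\beta)$.
\item If $(X,G)$ is a real pair and $Y$ centralizes $v$, then $\cl(B)r(B)\equiv\cl(\beta)r(\beta)\pmod p$.
\end{enumerate}
In both cases $Y\cap G\le C$, and $\cl(\beta)$ refers to the pair $(CY,C)$ with $CY/C\cong X/G$.
\end{Lem}
\begin{proof}
We may assume that $v\in D$ and $\beta=b_{\langle v\rangle}$. Let $\psi_0$ be the distinguished character of $\beta$, and put $\delta:=d^v_{\chi_0}=\pm1$.

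(i) For $\tau\in\Irr(\langle v\rangle)$, the corresponding idempotent $e_\tau\in F\langle v\rangle$ is central in $FC$ and $CY$-stable. Take $n$ from Lemma~\ref{dress} for $(CY,C)$. Then $f_\tau:=n1_{C^0}\cdot e_\tau(\chi_0)_C$ lies in $\cR_{\cl(B)}(CY,C)$. Since $\sum_\tau\tau(v)e_\tau=v$, we have
\[\sum_\tau\tau(v)[f_\tau,\psi_0]=n[\chi_0^v,\psi_0]=n\delta/p^a,\]
where $a$ is the defect of $\beta$. So some $[f_\tau,\psi_0]$ is prime to $\ell$, and Lemma~\ref{basic}(iii) applies.

(ii) Here $p$ is odd. By \eqref{gow},
\[\kappa_X(g):=|\{x\in X\setminus G:x^2=g\}|=\sum_{\chi\in\Irr(G)}\epsilon_X(\chi)\chi(g).\]
For $s\in C^0$, every square root of $vs$ lies in $\C_X(v)=CY$. Thus $\kappa_X^v=\kappa_{CY}^v$. Comparing the components in $\beta$ gives a twisted form of Brauer's formula \cite[Theorem~4A]{Brauer}:
\begin{equation}\label{twisted}
\sum_{\chi\in\Irr(B)}\epsilon_X(\chi)d^v_\chi=\sum_{\psi\in\Irr(\beta)}\epsilon_{CY}(\psi)d^v_\psi.
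\end{equation}
(The untwisted formula is used in a similar way in \cite[Theorem~3]{Sambale}.) We determine the sign of each side.

Choose a $2$-element $z\in\N_X(D,b_D)\setminus G$. Since $z\in GY$, the subsection ${}^z(v,\beta)$ is $G$-conjugate to $(v,\beta)$. Both are contained in $(D,b_D)$. As $B$ is nilpotent, $z$ stabilizes the $D$-class of $v$. This class has odd size. So after replacing $z$ by a $D$-conjugate, we may assume that $z$ centralizes $v$. The $2$-element $z^2\in DC_D$ centralizes $D$. Hence, $L:=D\langle z\rangle/\langle z^2\rangle$ forms a real pair with $D$.

By Theorem~\ref{main}(ii), applied to the unique block of $D$, every $L$-stable $\lambda\in\Irr(D)$ satisfies $\epsilon_L(\lambda)=\epsilon_L(1_D)=1$. Applying Theorem~\ref{main} to $B$, we see that the left side of \eqref{twisted} is
\[\cl(B)\,\delta\sum_{{}^z\lambda=\lambda}\lambda(v)=\cl(B)\,\delta\,\kappa_L(v).\]
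Moreover, $\kappa_L(v)>0$, because $(wz)^2=v$ holds in $L$ for the element $w\in\langle v\rangle$ with $w^2=v$. The same argument applies to the right side of \eqref{twisted}. There $d^v_{\psi_0}=1$, since $v$ is central of odd order in $C$. We conclude that $\cl(B)\delta=\cl(\beta)$.

It remains to show that $\delta r(\beta)\equiv r(B)\pmod p$. By Lemma~\ref{key}, $\widetilde\pi_S$ is a generalized character of $H_S/(1\times S)$. It vanishes on $p$-singular elements. So $\pi_S(1)$ is divisible by $|C_S|_p|\N_D(S):S|$. For every $R\le D$ it follows that
\[\frac{\mu_R(1)}{|C_R|}=\sum_{R\le S\le D}\frac{\pi_S(1)}{|C_S|}\equiv\frac{\Phi(1)}{|C_D|}\not\equiv0\pmod p.\]
Taking $R=1$ and $R=\langle v\rangle$ yields $m_1/r(B)\equiv m_v/r(\beta)\not\equiv0$. On the other hand, $\delta m_v=\omega_{\chi_0}(v)\equiv\omega_{\chi_0}(1)=m_1$ by \eqref{star}. The claim follows.
\end{proof}

Now let $Y\le\N_X(D,b_D)$ be an $\ell$-group with $X=GY$, where $\ell\ne p$. Then $Y\cap G$ is an $\ell$-subgroup of $DC_D$, so it lies in $C_D$. For every $Y$-invariant $R\le D$, the pair $(C_RY,C_R)$ therefore defines a class $\cl(b_R)\in\HH^2(X/G,F^\times)$.

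\begin{Lem}\label{chain}
Let $R\le D$ be $Y$-invariant, $v\in\N_D(R)$ and $R':=R\langle v\rangle$.
\begin{enumerate}[(i)]
\item If $v$ is $Y$-admissible, then $\cl(b_R)=\cl(b_{R'})$.
\item If $(X,G)$ is a real pair and $Y$ centralizes $v$, then $\cl(b_R)r(b_R)\equiv\cl(b_{R'})r(b_{R'})\pmod p$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $H:=C_R\langle v\rangle$, so that $\C_H(v)=C_{R'}\langle v\rangle$. Let $\widehat B$ and $\beta$ be the blocks of $H$ and $\C_H(v)$ with idempotents $e_R$ and $e_{R'}$. A block which covers a nilpotent block of a normal subgroup of $p$-power index is nilpotent (see \cite{KP}). So $\widehat B$ is nilpotent, and $(v,\beta)$ is a $\widehat B$-subsection.

By Green's theorem \cite[Theorem~8.11]{Navarro}, the irreducible Brauer characters of $\widehat B$ and $\beta$ restrict irreducibly to $C_R$ and $C_{R'}$ respectively. The distinguished characters lift these Brauer characters, so they restrict irreducibly as well. Hence, $\widehat B$ and $b_R$ have the same invariants $\cl$ and $r$, and so do $\beta$ and $b_{R'}$. Now apply Lemma~\ref{step} to $(HY,H)$.
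\end{proof}

\begin{proof}[Proof of Theorem~A]
We have seen that $B$ and $b$ have the same Galois stabilizer, so $\QQ(B)=\QQ(b)$. Let $F$ be the field of $p|G|$-th roots of unity, $\Gamma:=\Gal(F/K)$ and $X:=G\times\Gamma$. By Theorem~\ref{main}(i), $\QQ(\chi_0)=K=\QQ(\chi_0')$. Put $\alpha:=\alpha_X=[\chi_0][\chi_0']^{-1}$. Restriction to a subgroup of $\Gamma$ corresponds to extension of scalars in the Brauer group. So \eqref{brauerclass}, Theorem~\ref{main}(ii) and Corollary~\ref{equiv} yield all claims except the divisibility in (i).

The isomorphism $\Gamma\cong\N_X(D,b_D)/DC_D$ gives a homomorphism $\Gamma\to\Out(D)$. Let $\Gamma_1$ consist of the elements of its kernel which fix the $p$-th roots of unity. Then $|\Gamma:\Gamma_1|$ divides $(p-1)|\Out(D)|$. By corestriction, it suffices to show that $\alpha$ is trivial on the Sylow $\ell$-subgroup of $\Gamma_1$ for every prime $\ell\ne p$.

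Let $Y\le\N_X(D,b_D)$ be an $\ell$-group which maps onto this Sylow subgroup. It acts on $D$ and on the $p$-power roots of unity in $F$ through $p$-groups, hence trivially. So every element of $D$ is $Y$-admissible. We apply Lemma~\ref{chain}(i) along a composition series of $D$, once for $B$ and once for $b$. This gives $\cl(B)=\cl(b_D)=\cl(b)$ on $GY/G$.
\end{proof}

\begin{proof}[Proof of Corollary~B]
By Theorem~A, $\alpha$ has odd order dividing $|\Out(D)|$. If $B$ is real, then $\chi_0$ and $\chi_0'$ are real, and $\alpha^2=1$ by the Brauer--Speiser theorem (see \cite{Yamada}). In both cases $\alpha=1$. The simple components of $KGe_B$ and of $K\N_G(D)e_b$ correspond to the Galois orbits on $\Irr(B)$ and on $\Irr(b)$. Matching components have the same center and the same Brauer class.
\end{proof}

The same argument shows that $\alpha^2=1$ for all real nilpotent blocks and all primes. We have not been able to decide whether this also holds for non-real blocks. A positive answer would extend Corollary~B to all nilpotent $2$-blocks.

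\section{Theorems~C and D}

In this section $F=\CC$.

\begin{proof}[Proof of Theorem~C]
Let $X:=G\times\langle\sigma\rangle$, and let $\chi_0$ be the distinguished character.

(i) Choose $b_D$ and $\widetilde E$ as in Proposition~\ref{exist}(ii). By Theorem~\ref{main}, $\lambda*\chi_0$ is real if and only if $\lambda$ is $\widetilde E$-stable, and in this case $\cl(\lambda*\chi_0)=\cl(\lambda)$. Hence, \eqref{gow} gives $\epsilon(\lambda*\chi_0)=\epsilon_{\widetilde E}(\lambda)$ for all $\lambda\in\Irr(D)$. This is the asserted formula.

(ii) The $2$-group $Y:=\langle t\sigma\rangle$ lies in $\N_X(D,b_D)$, and $t^2\in C_D$. By Theorem~\ref{main}(ii), $\epsilon(\chi)=\cl(B)$. Applying Lemma~\ref{chain}(ii) along a composition series of $Q$, we obtain
\[\epsilon(\chi)\equiv\cl(b_Q)\frac{r(b_Q)}{r(B)}=\cl(b_Q)\frac{\chi(1)_{p'}}{|G:\C_G(Q)|_{p'}\,\phi_Q(1)_{p'}}\pmod p.\]

Let $R$ be $t$-invariant with $Q\le R<D$. By coprime action, $t$ has no non-trivial fixed points on $\N_D(R)/R$, so it inverts this group. Take $w\in\N_D(R)\setminus R$ and put $v:=w^{-1}w^t$. Then $v^t=v^{-1}$, so $v$ is $Y$-admissible. Moreover, $v\in w^{-2}R$ lies outside $R$. By Lemma~\ref{chain}(i), $\cl(b_R)=\cl(b_{R\langle v\rangle})$. Induction gives $\cl(b_Q)=\cl(b_D)$, and by \eqref{gow},
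\[\cl(b_D)=\frac1{|C_D|}\sum_{g\in C_Dt}\theta(g^2)=\frac1{|DC_D|}\sum_{g\in DC_Dt}\theta(g^2).\]
If $b_D$ is real, then $T=DC_D$ and this number is $\epsilon(\theta^T)$. Otherwise $\epsilon(\theta)=0$ and $\theta^T$ restricts to $\theta+\overline\theta$ on $DC_D$. So the number is again $\epsilon(\theta^T)$.
\end{proof}

If $t$ inverts $D$, then $Q=1$ and $\epsilon(\chi)=\epsilon(\theta^T)$. For the $3$-block of $\SL(2,3)$ from the introduction we have $Q=D$, and the formula reads $\epsilon(\chi)\equiv2/4\equiv-1\pmod3$.

For Theorem~D we need the following result of Külshammer--Puig and Puig--Zhou (see \cite[Theorem~3.14 and Corollary~3.15]{PZ} or \cite[Theorem~1.1 and Section~4]{CMT}). Let $H\unlhd X_0$, and let $\beta$ be an $X_0$-invariant nilpotent block of $H$ with defect group $D$ and Brauer correspondent $\beta'$. Let $\mathcal O$ be the valuation ring of a large $p$-modular system. Then $\mathcal OX_0e_\beta$ and $\mathcal O\N_{X_0}(D)e_{\beta'}$ are Morita equivalent as $X_0/H$-graded algebras.

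\begin{proof}[Proof of Theorem~D]
Let $X$ be the stabilizer of $\beta$ in $\widehat G:=G\times\langle\sigma\rangle$. Then $\N_X(D)$ is the stabilizer of $\beta'$ in $\N_G(D)\times\langle\sigma\rangle$. We apply Corollary~\ref{equiv} to the pair $(X,H)$, and we first show that $\alpha_X=1$.

Put $X_0:=X\cap G$. After extension of scalars, the graded Morita equivalence above matches the invariant irreducible characters of $\beta$ and $\beta'$ and preserves their Clifford classes. So $\cl(\chi_0)=\cl(\psi)$ holds on $X_0/H$ for some invariant $\psi\in\Irr(\beta')$. Taking $2'$-parts and using Theorem~\ref{main}(ii), we see that $\alpha_X$ is trivial on $X_0/H$. Since $\alpha_X$ has odd order and $|X:X_0|\le2$, it follows that $\alpha_X=1$.

Complexification identifies the $\RR G$-modules with the $1$-modules of $(\widehat G,H)$. Let $\chi\in\Irr(\beta)$, and let $V$ be a $\gamma$-module of $(X_\chi,H)$ affording $\chi$. Consider the functor
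\[W\longmapsto\Ind_{X_\chi}^{\widehat G}(V\otimes W).\]
It is an $\RR$-linear equivalence from the $\gamma^{-1}$-modules of $(X_\chi/H,1)$ to those $1$-modules of $\widehat G$ whose $H$-constituents are $\widehat G$-conjugate to $\chi$. Its inverse is $\operatorname{Hom}_{\CC H}(V,-)$. As $\cl(\chi')=\cl(\chi)$, the same category describes the $\RR\N_G(D)$-modules over the orbit of $\chi'$.

Letting $\chi$ run through representatives for the $X$-orbits on $\Irr(\beta)$, we obtain a bijection between the simple $\RR G$-modules over $\beta$ and the simple $\RR\N_G(D)$-modules over $\beta'$. It preserves endomorphism algebras. The simple modules with endomorphism algebra $\RR$ or $\mathbb H$ correspond to the irreducible characters with F-S indicator $1$ or $-1$ respectively. Finally,
\[\frac{|\widehat G|}{\dim\Ind_{X_\chi}^{\widehat G}(V\otimes W)}=\frac{|X_\chi:H|}{\dim W}\cdot\frac{|H|}{\chi(1)},\]
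and $\chi$ and $\chi'$ have the same defect. So the bijection preserves defects.
\end{proof}

Theorem~D does not extend to odd primes. Let $\beta$ be the $3$-block of $H=\SL(2,3)$ considered above, and let $G=\GL(2,3)$. Only one of the three irreducible characters of $G$ over $\beta$ is real, whereas all three irreducible characters of $\N_G(D)\cong D_{12}$ over $\beta'$ are real.

\end{document}
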